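# Maximin Shares for Many XOS Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** When indivisible goods are divided among $n$ agents with fractionally subadditive (XOS) valuations, no more than $1/2$ of the maximin share (MMS) can be guaranteed. The best known guarantee is $5/16$, even as $n$ grows. We show that for every $\alpha<4/11$, every instance with sufficiently many agents admits an $\alpha$-MMS allocation. In particular, the optimal ratio exceeds $1/3$ for all large $n$. The proof uses an accounting device that echoes the subjective divisibility of Bei, Liu and Lu: each agent counts some of the goods she loses as indivisible units and charges the others in proportion to their value.

## 1 Introduction

A standard benchmark for dividing indivisible goods is the *maximin share* [Budish, 2011]. It is the value an agent can secure by splitting the goods into $n$ bundles and keeping the worst. These shares cannot always be met simultaneously, even for additive valuations [Kurokawa et al., 2018], so one asks what fraction of them can be guaranteed.

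This question has been open for XOS valuations since the work of Ghodsi et al. [2022]. An XOS valuation is a maximum of additive ones. It describes an agent who has several possible projects and can carry out only one. For example, let each of two agents count the goods she receives for her best-supplied project:

| | First project | Second project |
|---|---|---|
| Agent 1 | $g_1,g_2$ | $g_3,g_4$ |
| Agent 2 | $g_2,g_3$ | $g_4,g_1$ |

Both maximin shares are $2$, but some agent gets at most $1$. The same happens for $n$ agents and a cycle of $2n$ goods, when one agent pairs up neighbouring goods differently from the others.

On the positive side, the guarantee has risen from $1/5$ [Ghodsi et al., 2022] through $1/4.6$ [Seddighin and Seddighin, 2024] and $3/13$ [Akrami et al., 2023] to $4/17$ [Feige and Grinberg, 2025]. Feige and Grinberg [2026a] exceeded $11/40$ for sufficiently large $n$. Most recently, Li and Sun [2026] obtained $5/16$ for all $n$, which is also the best known bound for large $n$. We ask

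- whether XOS agents can be guaranteed more than a third of their maximin shares; and
- how to protect an agent whose many small losses are spread over all of her projects.

### 1.1 Our Results

We answer the first question affirmatively for all large $n$.

**Theorem 1.1.** *For every $\alpha<4/11$, there is an $n_0$ such that every instance with $n\ge n_0$ agents and XOS valuations admits an $\alpha$-MMS allocation.*

The guarantee covers every agent and places no restriction on the number or values of the goods. It does not determine the optimal ratio, and it gives no improvement for small $n$. Our $n_0$ is very large.

Our accounting echoes the routine for high-valued goods of Bei et al. [2023, Lemma 3.3]. It serves the agent who needs the smallest fraction of a good. Every other agent then accounts for the loss in her own way: by counting if she finds the good indivisible, and by value if she finds it divisible. All our goods are indivisible, but we let each agent adopt such a view in order to measure her remaining *capacity* (Section 3.1). The agent who needs the smallest fraction of her goods can then be served at an average cost of one unit of capacity (Section 3.2).

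Two further steps turn this average into a guarantee for everyone. Section 3.3 does so when agents have spare capacity, by letting an agent take goods from a holder who values them far less. Sections 3.4 and 3.5 handle bundles that leave nothing to spare. There we show that each of the last few agents either has many options left or can trade places with many agents already served.

### 1.2 Further Related Work

Subjective divisibility was studied further by Bei et al. [2026] and generalized by Aziz et al. [2026]. Both papers assume additivity across goods.

The closest work is that of Li and Sun [2026]. They allocate valuable pairs first, give credits to the damaged MMS bundles, and cap large coefficients. We use versions of all three devices. Their main step rounds a fractional allocation, whereas ours is sequential and needs no final rounding. Feige and Grinberg [2026b] showed that the ratio for additive valuations tends to $1$ as $n$ grows. Like them, we pass from serving some agents out of a larger pool to serving all agents, though by different means.

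We also use several standard ideas. Moving goods to an agent with a higher supporting value appears in XOS welfare maximization [Dobzinski et al., 2010]. We balance losses by multiplicative weights [Arora et al., 2012]. Creating exchangeable assignments at the outset follows the absorbing method [Rödl et al., 2006].

## 2 Preliminaries

There are agents $N=[n]$ and a finite set $M$ of indivisible goods. Each valuation $v_i$ is *XOS*, that is, a maximum of nonnegative additive functions. The maximin share $\mathrm{MMS}_i$ is the maximum of $\min_k v_i(B_k)$ over all partitions $(B_1,\dots,B_n)$ of $M$. An allocation $(A_i)_{i\in N}$ is *$\alpha$-MMS* if $v_i(A_i)\ge\alpha\cdot\mathrm{MMS}_i$ for all $i$. Partial allocations suffice, since leftover goods can be handed out arbitrarily.

**Normalization.** If $|M|<n$, all shares are zero. Otherwise, we may assume that they are all positive, by giving each agent with zero share the valuation $|S|$. Fix $\varepsilon\in(0,1/10]$ and scale every share to
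$$W:=\tfrac{11}{4}+\tfrac{3\varepsilon}{2}<3 .$$
Fix an MMS partition for each agent $i$, and call its parts her *bundles*. Since $v_i$ is XOS, there is a nonnegative additive function $w_i$ such that each of her bundles $B$ satisfies
$$w_i(B)=W\quad\text{and}\quad v_i(S)\ge w_i(S)\ \text{ for all }S\subseteq B .$$
For agent $i$, a good $g$ is *high-valued* if $w_i(g)\ge1$, *large* if $1/2<w_i(g)<1$, and *small* otherwise.

We will give every agent value at least $1-\varepsilon$. This proves Theorem 1.1, because $(1-\varepsilon)/W\to4/11$ as $\varepsilon\to0$.

**Concentration.** We use the inequality of McDiarmid [1989]. If $Z$ is a function of $t$ independent random variables, and changing any one of them changes $Z$ by at most $d$, then $\Pr[|Z-\mathbb EZ|\ge\lambda]\le2\exp(-2\lambda^2/(td^2))$.

## 3 Maximin Share Guarantee

### 3.1 Blocks and Charges

We first describe how an agent views one of her bundles.

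**Definition 3.1 (Block).** A *block* of agent $i$ is a subset of one of her bundles, with weights $0<x(g)\le w_i(g)$, all below $1$. It is designated as one of three kinds.

- A *linear* block has at most one good of weight above $1/2$.
- A *counting* block has two or three goods, each of weight above $1/2$.
- A *mixed* block has two *heads* of equal weight $b>3/4$. Its other goods weigh at most $1/2$ each and at most $2-b$ in total.

Informally, the agent regards the goods of a linear block as divisible and those of a counting block as indivisible. In a mixed block, only the heads are indivisible.

**Definition 3.2 (Capacity and charges).** A subset $S$ of a block has a *capacity* $f(S)$ and *charges* $\pi_S(g)$ for $g\in S$, defined as follows.

- In a counting block, $f(S)=(|S|-1)^+/2$, and every charge is $1/2$.
- If $S$ consists of both heads of a mixed block and a set $X$ of other goods, let $\sigma=(b+x(X)-1)^+$ and $f(S)=\frac12+\frac23\sigma$. Each head has charge $\max\{1,f(S)\}/2$. Each $g\in X$ has charge $\frac23x(g)$ if $\sigma>0$, and $0$ otherwise.
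- In all other cases, $f(S)=\frac23(x(S)-1)^+$ and $\pi_S(g)=\frac23x(g)$.

Whenever $f(S)=0$, we reset all charges to zero.

**Example 3.3.** A bundle of small goods is a linear block of capacity $7/6+\varepsilon$. A bundle of three equal goods is a counting block of capacity exactly $1$. The second kind of bundle is the harder one, because $n$ agents who share $n$ such bundles have nothing to spare.

**Lemma 3.4.** *Let $X$ be a set of goods with nonnegative prices $p$ and weights $x(g)\in(0,c]$. Let $D=x(X)\ge d>0$.*

*(a) Some $Y\subseteq X$ satisfies $d\le x(Y)<d+c$ and $p(Y)\le p(X)\,x(Y)/D$.*

*(b) Suppose that $c=1/2$, and that $D\le1$ or $d\le1/4$. Then some $Y\subseteq X$ satisfies $x(Y)\ge d$ and $p(Y)\le p(X)/\mu$, where $\mu=\max\{1,2(D-d)\}$.*

*Proof.* For (a), sort the goods by increasing $p(g)/x(g)$ and take the shortest prefix of weight at least $d$.

For (b), take $Y=X$ if $\mu=1$. Otherwise, suppose that every set of weight at least $d$ costs more than $q=p(X)/\mu$. Each good of weight at least $d$ then costs more than $q\ge2q\,x(g)$. Let $X'$ consist of the other goods, and let $D'=x(X')$.

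If $D'<d$, then $X'\ne X$ and $p(X')\ge2q(D'-d)$. If $D'\ge d$, part (a) with $c=d$ gives $p(X')>qD'/(2d)\ge2q(D'-d)$. Here we used $4d(D'-d)\le D'$. This is clear for $d\le1/4$, and it follows from $4d(D'-d)\le(D')^2$ for $D'\le1$.

In both cases, summing gives $p(X)>2q(D-d)=p(X)$, a contradiction. ∎

The next lemma shows that charges both bound an agent's losses and measure the prices she can afford.

**Lemma 3.5.** *Every subset $S$ of a block satisfies the following.*

*(i) $0\le f(S)-f(S\setminus A)\le\pi_S(A)$ for all $A\subseteq S$.*

*(ii) $\pi_S(g)\le\min\{2/3,x(g)\}$ for all $g\in S$, and $f(S)\le\pi_S(S)\le2$.*

*(iii) If $f(S)>0$ and $p\colon S\to[0,2/3]$ satisfies $p(S)\le\pi_S(S)$, then some $A\subseteq S$ has $x(A)\ge1$ and $p(A)\le1$.*

*Proof.* We follow the cases of Definition 3.2. Parts (i) and (ii) are immediate in the first and third cases. For (iii) in the first case, take the two cheapest goods.

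Consider the second case. Removing goods never increases the capacity. The two heads together have charge at least $f(S)$. If at most one head is removed, the term $\frac23\sigma$ falls by at most $\pi_S(A\cap X)$, and the head costs a further $1/2$. This proves (i).

Put $d=1-b<1/4$ and $\mu=\max\{1,2\sigma\}$. Since $\sigma\le1$, we have $\mu\le2$, and each head has charge at most $7/12$. If $\sigma>0$, then $x(X)=\sigma+d$. Hence
$$\pi_S(S)\le\max\left\{\tfrac76+\tfrac23\sigma,\ \tfrac23+\tfrac43\sigma\right\}\le\max\left\{\tfrac32,\ 1+\sigma\right\}=1+\tfrac\mu2 ,$$
which gives (ii).

For (iii), let $y$ be the average price of the heads. If $y\le1/2$, take both. Otherwise $\pi_S(S)>1$, so $\sigma>0$. Take the cheaper head together with the set given by Lemma 3.4(b). Their price is at most
$$y+\frac{1+\mu/2-2y}{\mu}=1+\left(y-\tfrac12\right)\left(1-\tfrac2\mu\right)\le1 .$$

It remains to prove (iii) in the third case, where $x(S)>1$ and $p(S)\le\frac23x(S)$. If no good weighs more than $1/2$, Lemma 3.4(a) with $d=1$ gives a set of price at most $\frac23\cdot\frac32=1$. Otherwise, let $h$ be the unique heavier good. Put $a=x(h)$, $d=1-a$, $X=S\setminus\{h\}$ and $D=x(X)$.

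- If $D\le1$, take $h$ and the set given by Lemma 3.4(b). Since $x(S)-1=D-d\le\mu/2$, their price is at most
$$\left(1-\tfrac1\mu\right)p(h)+\tfrac{p(S)}\mu\le\tfrac23+\tfrac23\cdot\tfrac{x(S)-1}{\mu}\le1 .$$
- If $D>1$ and $p(h)\ge\frac23a$, then $p(X)\le\frac23D$, and the argument for goods of weight at most $1/2$ applies to $X$.
- If $D>1$ and $p(h)<\frac23a$, take $h$ and the set $Y$ given by Lemma 3.4(a). With $\lambda=x(Y)/D$, their price is at most $(1-\lambda)p(h)+\lambda p(S)\le\frac23(a+x(Y))\le1$. ∎

**Plans.** A *plan* of agent $i$ is a collection of disjoint blocks, each of capacity at least $1/6$. Write $x_i$ for its weights, extended by zero. Given the goods available to her, a *state* is the available part of a block. Her capacity $F_i$ is the sum of the capacities of her states. Their charges form a vector $\pi_i$, with total $P_i\ge F_i$.

Since states are disjoint, averaging and Lemma 3.5(iii) give the following.

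**Corollary 3.6.** *Let $p\colon M\to[0,2/3]$. Suppose that some states of agent $j$ have a total charge that is positive and at least $p(M)$. Then one of them contains a set $A$ with $x_j(A)\ge1$ and $p(A)\le1$.*

Roughly speaking, agent $j$ needs only a $1/P_j$ fraction of her goods. We therefore serve the agent with the largest total charge first.

### 3.2 Warm-up: Serving Some of the Agents

**Lemma 3.7.** *Let $Q$ be a set of agents whose capacities are each at most $c$ and average at least $k$, where $k$ is an integer. If $|Q|>ck$, then some $k$ of them can be given disjoint sets of value at least $1$.*

*Proof.* Repeatedly choose an unserved agent $j\in Q$ with the largest $P_j$. Serve her using Corollary 3.6, where $p$ is the average charge vector of the unserved agents in $Q$.

By Lemma 3.5(i), removing her set lowers their total capacity by at most $|Q|$. Her departure lowers it by at most $c$. After $t<k$ steps, the total is at least $|Q|k-t(|Q|+c)\ge|Q|-ck>0$, so another step is possible. ∎

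### 3.3 Agents with Spare Capacity: An Algorithmic Result

We now serve every agent, provided that each has some capacity to spare.

**Theorem 3.8.** *For every $\theta\in(0,1)$, there is an integer $r_0(\theta)$ such that the following holds for all integers $r\ge r_0(\theta)$. If at most $r$ agents each have a plan of capacity at least $(1+\theta)r$, then there are disjoint sets $A_i$, each inside one block of its owner, with $x_i(A_i)\ge1-\theta$.*

The obstacle is that a set that is cheap on average may ruin one particular agent. We therefore let an agent take a good from its holder if her own weight for it is more than $\Lambda:=r^{0.9}$ times the holder's.

**Pre-processing.** Keep at most $12r$ blocks in each plan. This preserves the hypothesis and ensures that $x_i(M)\le36r$. Define the *exposure* of a block $B$ of agent $i$ as
$$e(B)=\sum_j x_i\big(\{g\in B: x_j(g)>\Lambda x_i(g)\}\big).$$
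Her exposures sum to at most $\sum_jx_j(M)/\Lambda\le36r^{1.1}$. Discard all blocks of exposure above $r^{0.5}$. Each agent loses at most $36r^{0.6}$ blocks, so for large $r$ she retains capacity at least $(1+3\theta/4)r$.

During the algorithm, let $h(g)$ be the weight of $g$ for its holder, or $0$ if it has none. The goods available to a waiting agent $i$ are those with $x_i(g)>\Lambda h(g)$. Since $h$ never decreases, this set only shrinks. Let $L_i$ be the capacity she has lost since pre-processing.

A served agent is *fragile* once she has lost weight at least $\theta/2$ from her set. The *harm* of a state is the sum of $h(g)$ over its goods held by fragile agents. Put $\xi=\theta/10$ and $s=\xi/(3\Lambda)$.

> **Algorithm 1.** While some agent is waiting:
>
> 1. Choose a waiting agent $j$ with the largest $P_j$.
> 2. Set aside her $\lceil r^{0.7}\rceil$ states of greatest harm.
> 3. Let $p=(1+\xi)^{-1}\sum_i\lambda_i\pi_i$, where $\lambda$ is the probability vector on waiting agents with $\lambda_i\propto e^{sL_i}$.
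> 4. In one of her other states, find a set $A$ with $x_j(A)\ge1$ and $p(A)\le1$.
> 5. Give $A$ to $j$, taking goods from their holders where necessary.

*Proof of Theorem 3.8.* Throughout, $r$ is sufficiently large in terms of $\theta$.

We first show by induction that line 4 succeeds. Let $\ell_i$ be the capacity that a waiting agent $i$ loses in one iteration. She loses access only to goods $g\in A$ with $x_i(g)\le\Lambda x_j(g)$. Since $x_j(A)\le3$, Lemma 3.5 gives $\ell_i\le\min\{\pi_i(A),3\Lambda\}$. Consequently,
$$\sum_i\lambda_ie^{s\ell_i}\le1+(1+\xi)s\sum_i\lambda_i\pi_i(A)\le1+s(1+\xi)^2 .$$
After $t\le r$ iterations, the sum of $e^{sL_i}$ over the waiting agents is therefore at most $r\,e^{s(1+\xi)^2t}$. Each of them thus has
$$L_i\le(1+\xi)^2r+\frac{3\Lambda\ln r}{\xi}\le\left(1+\frac\theta2\right)r .$$
It follows that $P_j\ge F_j\ge\theta r/4$. The states left after line 2 have total charge at least
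$$P_j-2\lceil r^{0.7}\rceil\ge P_j/(1+\xi)\ge p(M),$$
so Corollary 3.6 applies.

We next bound the losses of served agents. One iteration takes from them a total weight of at most $3/\Lambda$. Hence the set $E$ of agents who ever become fragile has size at most $6r^{0.1}/\theta$.

Let $H_j$ be the total harm of all states of $j$ when she is served. By line 2, the state she uses has harm at most $H_j/r^{0.7}$. Moreover, $\sum_jH_j$ is at most the total exposure of the blocks used by the agents in $E$, which is at most $|E|r^{0.5}$. The total weight taken from agents who are already fragile is thus at most $6r^{-0.1}/\theta$.

Every agent therefore loses at most $\theta/2+3/\Lambda+6r^{-0.1}/\theta\le\theta$. ∎

From now on, write $r_0=r_0(\varepsilon)$ and $C(k)=24k+2\max\{k,r_0\}$. Combining Theorem 3.8 with the warm-up lets us finish when few agents remain.

**Lemma 3.9.** *Suppose that all but $k\ge1$ agents hold disjoint sets of value at least $1$, and let $R$ be the set of unallocated goods. Suppose that the waiting agents can be split into sets $N_1$ and $N_2$ such that*

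*(i) each agent in $N_1$ has a plan in $R$ of capacity at least $C(k)$;*

*(ii) if $N_2\ne\emptyset$, there is a set $Q$ of more than $3k^2$ served agents, each of whom has a plan in $R$ of capacity at least $k$ and holds a set worth at least $1$ to every agent in $N_2$.*

*Then all agents can be given value at least $1-\varepsilon$.*

*Proof.* If $N_2=\emptyset$, apply Theorem 3.8 with $r=\max\{k,r_0\}$. Otherwise, shrink the plan of each agent in $Q$ to a minimal subcollection of capacity at least $k$. It has at most $6k$ blocks and capacity at most $k+2\le3k$. The average charge vector $p$ of $Q$ then satisfies $p(M)\le12k$.

Each agent in $N_1$ discards her blocks $B$ with $p(B)>1$, losing capacity at most $24k$. Serve $N_1$ by Theorem 3.8 with $r=\max\{k,r_0\}$. The goods used have total price at most $|N_1|$, so the average capacity of $Q$ remains at least $|N_2|$.

Lemma 3.7 now gives new sets to $|N_2|$ agents of $Q$. They hand their old sets to the agents in $N_2$. ∎

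### 3.4 Instances without High-Valued Goods

**Theorem 3.10.** *There is an $n_1$ such that the following holds. If $n\ge n_1$ agents each have $n$ disjoint bundles of weight $W$ containing none of their high-valued goods, then all of them can be given value at least $1-\varepsilon$.*

Consider a bundle without high-valued goods. It is *tight* if it contains at least three large goods. In that case we fix three of them as its *triple* and call them its *key* goods. Otherwise it is *loose*, and all its large goods are key.

For a set $U$ of removed goods, the *damage* to the bundle is $1/2$ for each of its key goods in $U$, plus $1/3$ for each of its other goods in $U$.

**Lemma 3.11.** *Let $B$ be a bundle without high-valued goods.*

*(i) If $|B\cap U|\le1$, then $B\setminus U$ contains a block of capacity at least $1-|B\cap U|/2$. If $B$ is loose, the bound improves by a factor of $1+\varepsilon$.*

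*(ii) If the damage to $B$ is below $1$, then $B\setminus U$ contains a block of capacity at least $1/6$.*

*Proof.* If $B$ is tight, use what remains of its triple.

Suppose that $B$ is loose and untouched, and let $b$ be its second-largest weight. If $b\le3/4$, lower that weight to $\min\{b,1/2\}$. This gives a linear block of weight at least $W-1/4$. If $b>3/4$, lower the largest weight to $b$ and scale the small goods down to total weight $W-1-b$. This gives a mixed block with $\sigma=W-2$. Both blocks have capacity at least $1+\varepsilon$.

If $B$ is loose and touched, form a linear block from $B\setminus U$, lowering one large good to $1/2$ if two remain. In (i), the total weight lost is at most $1$, so the capacity is at least $\frac23(W-2)=\frac12+\varepsilon$. In (ii), at most two goods were removed, and at most one of them was large. The total weight lost is at most $3/2$, so the capacity is at least $1/6$. ∎

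A *pair* of an agent consists of two goods from one of her triples. It is worth more than $1$ to her. A set of two goods is *foreign* to her if it is not one of her pairs. Define her *surplus* as
$$s_i(U)=\frac{|U|}2-\sum_B\min\{1,\ \text{damage to }B\},$$
where the sum is over her $n$ bundles.

The surplus is nondecreasing in $U$. It is at least $Y_i(U)/6$, where $Y_i(U)$ is the number of goods in $U$ that are not key for her, plus the number of her triples contained in $U$.

**Lemma 3.12.** *Let $T$ be a set of three goods contained in the union of the triples of each of three agents $j_1,j_2,j_3$. If $T$ is not a triple of $j_1$, then $T$ is covered by two or three disjoint pairs, each meeting $T$, that belong to distinct agents among these three.*

*Proof.* If $j_2$ or $j_3$ has a pair inside $T$, use it. The triple of $j_1$ through the third good is not $T$, so she can pair that good with one outside $T$. If only $j_1$ has a pair inside $T$, use it and let $j_2$ cover the third good.

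Otherwise, write $T=\{x,y,z\}$. Each of these goods has, for each agent, two partners outside $T$. Let $j_1$ take a pair $\{x,x'\}$. The triples of $j_3$ through $y$ and $z$ are disjoint, so we may assume that the latter avoids $x'$. Let $j_2$ take $\{y,y'\}$ with $y'\ne x'$, and let $j_3$ take $\{z,z'\}$ with $z'\neq y'$. ∎

We now show that after a random first step, every agent either has a large surplus or accepts most of the allocated pairs.

**Lemma 3.13.** *Let $\gamma\in(0,1)$, $\delta=\gamma/100$ and $0<\rho\le1/50$. There is a $c>0$ such that the following holds for large $n$. Suppose that $t=\lceil\rho n\rceil$ agents each have at least $(1-\delta)n$ tight bundles. Then at least $t/2$ of them can be given disjoint pairs, with union $U_0$, such that for every agent $i$, either $s_i(U_0)\ge cn$ or at most $2\gamma t$ of these pairs are foreign to $i$.*

*Proof.* Call the $t$ agents *pickers*. Each picker $j$ restricts attention to $q=\lceil(1-\delta)n\rceil$ of her triples, with union $V_j$. She picks one of the resulting $3q$ pairs uniformly and independently. We keep the picks that meet no other pick.

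A fixed good lies in a given pick with probability at most $2/(3q)$. Thus, given up to three disjoint picks, all of them are kept with probability at least $1-4t/q\ge3/4$.

Fix an agent $i$. Let $\varphi_i$ be the average, over the pickers, of the fraction of their pairs that are foreign to $i$. We claim that
$$\varphi_i>\gamma\quad\Longrightarrow\quad\mathbb E\,Y_i(U_0)=\Omega(n),\tag{1}$$
where implicit constants depend only on $\gamma$ and $\rho$.

Call a picker $j$ *aligned* if at most $\delta n$ goods of $V_j$ are not key for $i$. Every other picker contributes at least $\delta n\cdot\frac2{3q}\cdot\frac34\ge\delta/2$ such goods to $U_0$ in expectation. So (1) holds if at least $\gamma t/2$ pickers are not aligned. Assume that there are fewer.

As $\varphi_i>\gamma$, at least $3\gamma t/4$ pickers have a foreign fraction above $\gamma/4$. At least $\gamma t/4$ of these are aligned. Let $j_1$ be one of them, and let $j_2,j_3$ be any two other aligned pickers.

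For an aligned picker $j$, the set $V_j$ contains at least $3n-4\delta n$ key goods of $i$. It therefore contains at least $n-4\delta n$ of her triples. Also, $j_1$ shares at most $(1-\gamma/4)n$ triples with $i$. Hence at least $(\gamma/4-12\delta)n\ge\gamma n/8$ triples $T$ of $i$ satisfy the hypothesis of Lemma 3.12.

This gives $\Omega(n^4)$ tuples $(j_1,j_2,j_3,T)$. Fix a cover for each, recording $T$, the pairs and their owners. A cover with $m\in\{2,3\}$ pairs arises from $O(n^{3-m})$ tuples. It is picked and kept with probability $\Omega(n^{-m})$. The expected number of kept covers is therefore $\Omega(n)$. Kept pairs are disjoint, so at most one cover of each $T$ is kept. This proves (1).

Changing one pick affects only the old pick, the new pick, and at most two other pairs meeting each. It thus changes $U_0$ by at most $12$ goods, and $Y_i(U_0)$ by at most $12$. By McDiarmid's inequality, each of the following fails with probability $e^{-\Omega(n)}$:

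- at least $t/2$ picks are kept;
- $Y_i(U_0)\ge\frac12\mathbb E\,Y_i(U_0)$, for a given $i$ with $\varphi_i>\gamma$;
- at most $2\gamma t$ picks are foreign to $i$, for a given $i$ with $\varphi_i\le\gamma$.

A union bound completes the proof. ∎

#### 3.4.1 Proof of Theorem 3.10

Set $\gamma=1/(8r_0)$, $\delta=\gamma/100$, $\rho=\varepsilon\delta/8$ and $t=\lceil\rho n\rceil$. Let $n$ be sufficiently large.

First, suppose that fewer than $t$ agents have at least $(1-\delta)n$ tight bundles. Give each of them a pair, greedily. This is possible because at most $2\rho n$ goods are removed. Every other agent has more than $\delta n$ loose bundles. By Lemma 3.11(i), her untouched bundles give a plan of capacity at least
$$n+\varepsilon\delta n-4\rho n=(1+\varepsilon\delta/2)n .$$
Theorem 3.8 with $\theta=\varepsilon\delta/2$ and $r=n$ finishes this case.

Otherwise, allocate the pairs given by Lemma 3.13. Then keep giving available pairs to waiting agents for as long as possible. Suppose that $k\ge1$ agents remain, and let $U$ be the set of $2(n-k)$ allocated goods. By Lemma 3.11(i), every agent, served or not, has a plan in $M\setminus U$ of capacity at least
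$$\sum_B\left(1-\frac{|B\cap U|}{2}\right)^{+}\ge n-\frac{|U|}2=k .\tag{2}$$

A waiting agent has no available pair, so only loose bundles contribute to her sum. Her capacity is therefore at least $(1+\varepsilon)k$. If $k\ge r_0$, Theorem 3.8 applies.

Suppose that $k<r_0$. Let $N_1$ consist of the waiting agents with $s_i(U_0)\ge cn$, and let $N_2$ consist of the others. An agent $i\in N_1$ has at least $k+s_i(U)\ge cn$ bundles with damage below $1$. By Lemma 3.11(ii), she has a plan of capacity at least $cn/6\ge C(k)$.

Let $Q$ consist of the agents served by Lemma 3.13 whose pairs are foreign to nobody in $N_2$. Then
$$|Q|\ge t/2-2\gamma tk\ge t/4>3k^2 ,$$
and each agent in $Q$ has capacity at least $k$ by (2). Lemma 3.9 completes the proof. ∎

### 3.5 High-Valued Goods

The usual way to remove high-valued goods is not enough here, because it may leave too few agents for Theorem 3.10. Lemma 3.9 covers that case.

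*Proof of Theorem 1.1.* Take a maximum matching between agents and their high-valued goods, and allocate the matched goods. Suppose that $k\ge1$ agents are unmatched. Every agent has at least $k$ bundles containing no matched good. For an unmatched agent, these contain no high-valued good either. If $k\ge n_1$, apply Theorem 3.10 to the unmatched agents, with $k$ such bundles each.

Suppose that $k<n_1$. For an unmatched agent $i$, let $d_i$ be the number of her bundles without a high-valued good. She has at least $n-d_i$ high-valued goods, all of them matched. Thus at most $d_i$ matched goods are not high-valued for her. At least half of those $d_i$ bundles have therefore lost at most one good. By Lemma 3.11(i), she has a plan of capacity at least $d_i/4$ in the unmatched goods.

Let $N_1$ consist of the unmatched agents with $d_i\ge4C(k)$, and let $N_2$ consist of the others. Let $Q$ be the set of matched agents whose good is high-valued for everyone in $N_2$. For large $n$,
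$$|Q|\ge n-k-4kC(k)>3k^2 .$$

If $N_2\neq\emptyset$, no agent in $Q$ has an unmatched high-valued good. Otherwise, she could take it and pass her own good to an agent in $N_2$, enlarging the matching. By Lemma 3.11(i), her untouched bundles then give a plan of capacity at least $k$.

Lemma 3.9 now gives every agent value at least $1-\varepsilon$, as required. ∎

## 4 Conclusion and Future Work

We have shown that XOS agents can be guaranteed a $4/11-o(1)$ fraction of their maximin shares as their number grows. Whether the upper bound of $1/2$ is attainable remains open, as does the question of exceeding $1/3$ for every $n$.

Our constant comes from Lemma 3.11. A loose bundle that loses one good must retain capacity $1/2$, which in our accounting requires $\frac23(W-2)\ge\frac12$. A finer notion of capacity, or a choice of pairs that spares other agents' most valuable goods, could improve the ratio. It would also be interesting to extend the result to the anyprice share, where an agent's bundles may overlap.

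## References

- H. Akrami, K. Mehlhorn, M. Seddighin, and G. Shahkarami. Randomized and deterministic maximin-share approximations for fractionally subadditive valuations. *NeurIPS*, 2023.
- S. Arora, E. Hazan, and S. Kale. The multiplicative weights update method: A meta-algorithm and applications. *Theory of Computing*, 2012.
- H. Aziz, Z. He, X. Lu, and K. Zhou. Fair allocation of divisible goods under non-linear valuations. arXiv:2607.15613, 2026.
- X. Bei, S. Liu, and X. Lu. Fair division with subjective divisibility. arXiv preprint, 2023.
- X. Bei, K. Ding, B. Li, and F. Wang. Approximate maximin share with subjective divisibility: Beating the 1/2 barrier. arXiv:2606.13057, 2026.
- E. Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. *Journal of Political Economy*, 2011.
- S. Dobzinski, N. Nisan, and M. Schapira. Approximation algorithms for combinatorial auctions with complement-free bidders. *Mathematics of Operations Research*, 2010.
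- U. Feige and V. Grinberg. Fair allocations with subadditive and XOS valuations. *EC*, 2025.
- U. Feige and V. Grinberg. On MMS, APS and XOS. Preprint, 2026a.
- U. Feige and V. Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051, 2026b.
- M. Ghodsi, M. HajiAghayi, M. Seddighin, S. Seddighin, and H. Yami. Fair allocation of indivisible goods: Beyond additive valuations. *Artificial Intelligence*, 2022.
- D. Kurokawa, A. D. Procaccia, and J. Wang. Fair enough: Guaranteeing approximate maximin shares. *Journal of the ACM*, 2018.
- B. Li and A. Sun. Toward constant-factor maximin share guarantees for subadditive valuations. arXiv:2611.05073, 2026.
- C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.
- V. Rödl, A. Ruciński, and E. Szemerédi. A Dirac-type theorem for 3-uniform hypergraphs. *Combinatorics, Probability and Computing*, 2006.
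- M. Seddighin and S. Seddighin. Improved maximin guarantees for subadditive and fractionally subadditive fair allocation problem. *Artificial Intelligence*, 2024.
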